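\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\newcommand{\md}{\mbox{-}{\rm mod}}
\newcommand{\smd}{\mbox{-}\underline{\rm mod}}
\newcommand{\grmd}{\mbox{-}{\rm grmod}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Onc}{\Omega_{\rm nc}}

\begin{document}
\title[The singularity category via extension of scalars]{The singularity category via extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S88, 18G80, 18G65}
\keywords{singularity category, stable category, extension of scalars, Leavitt ring, FC ring}

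\begin{abstract}
Let $\Lambda$ be a ring which is finitely generated as a left module over a semisimple subring, and let $L$ be the Leavitt ring of its bimodule of relative noncommutative differential $1$-forms. Chen and Wang proved that $L$ is strongly graded, that $L_0$ is an FC ring, and that the stable module category of $L_0$ realizes the singularity category of $\Lambda$. We give a short proof by extending scalars along $\Lambda\rightarrow L$. One colimit formula computes this functor, and shows that $L$ is flat as a right $\Lambda$-module and injective as a left $\Lambda$-module.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a left artinian ring. Its \emph{singularity category} \cite{Buc, Orl} is the Verdier quotient
$$\Dsg(\Lambda)=\mathbf{D}^b(\Lambda\md)/\mathbf{K}^b(\Lambda\mbox{-}{\rm proj}).$$
When $\Lambda$ is quasi-Frobenius, this is just the stable module category; see \cite{KV, Ric}. Chen and Wang \cite{CW} discovered that such a description exists far beyond the quasi-Frobenius case, at the price of changing the ring. The aim of this note is to give a short proof of their theorem.

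Suppose that $\Lambda$ is finitely generated as a left module over a semisimple subring $E$. The kernel $\Onc$ of the multiplication map $\Lambda\otimes_E\Lambda\rightarrow\Lambda$ is the bimodule of $E$-relative noncommutative differential $1$-forms \cite{CQ}. It gives rise to the $\mathbb{Z}$-graded \emph{Leavitt ring} $L=L_\Lambda(\Onc)$ of \cite{CWKW}; compare \cite{CO}. It also gives rise to the \emph{stabilization} $\mathcal{S}$ of $\Lambda\md$ with respect to $\Onc\otimes_\Lambda-$, in the sense of \cite{Hel}. Both constructions are recalled in Section~2.

We study $L$ through the canonical ring homomorphism $\Lambda\rightarrow L$, which has the following property; see Proposition~\ref{prop:flat-inj}.

\vskip 5pt
\noindent{\bf Proposition~A}. \emph{The ring $L$ is flat as a right $\Lambda$-module and injective as a left $\Lambda$-module.}
\vskip 5pt

This explains why a form of self-injectivity appears in the result of Chen and Wang. A ring $A$ is called \emph{FC} \cite{Dam} if it is coherent on both sides and $\Ext^1(-,A)$ vanishes on finitely presented left modules and on finitely presented right modules. The following statement contains \cite[Theorems~B and~5.7]{CW}, and in addition names the functor giving the triangle equivalence; see Theorem~\ref{thm:main}.

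\vskip 5pt
\noindent{\bf Theorem~B} (Chen--Wang). \emph{The ring $L$ is strongly graded, its zeroth component $L_0$ is an FC ring, and $\mathcal{S}\simeq L_0\md$ is a Frobenius abelian category. The functor $L_0\otimes_\Lambda-$ induces a triangle equivalence
$$\Dsg(\Lambda)\simeq L_0\smd.$$}

The only earlier proof known to us is the one in \cite{CW}, which takes place inside $\mathcal{S}$. It constructs kernels, cokernels and a projective generator there, and recognizes $\mathcal{S}$ as the category of graded modules over an orbit ring. It then identifies the orbit ring with $L$ by comparing the two multiplications, using the structure theorem \cite[Theorem~2.6]{CWKW}. Finally, it invokes the theorem that $\Dsg(\Lambda)$ is the stabilization of the left triangulated category $\Lambda\smd$; see \cite{KV, Bel}, and \cite[Sections~2--4]{Chen} for a complete proof.

We need none of these steps. The relations of $L$ say that one map is invertible, and so $L\otimes_\Lambda-$ is computed by iterating this map. The resulting colimit formula, Lemma~\ref{lem:colim}, describes all finitely presented graded $L$-modules and their morphisms, and it yields Proposition~A. Kernels and cokernels are the usual ones for modules. The comparison with $\Dsg(\Lambda)$ is induced by an exact functor, so its compatibility with triangles is automatic. Beyond basic homological algebra, we quote only two classical results: Dade's theorem, and the description of the stable category of a Frobenius category as a Verdier quotient. They are stated in (\ref{equ:Dade}) and (\ref{equ:Ric}).

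Let us indicate the origin of the ideas. For Leavitt path algebras, the description of modules in Lemma~\ref{lem:modules} is found in \cite[Theorem~3.2]{KO}, and flat extension of scalars from a path algebra is used in \cite{AB, Smi}. Lemma~\ref{lem:colim} is the algebraic version of the passage from a spectrum to an $\Omega$-spectrum; compare \cite{Hov}. Its special case for the regular module is a form of \cite[Theorem~2.6]{CWKW}. A related direct limit of injective modules occurs in \cite{CW22}. From \cite{CW} we keep the use of a descending chain to obtain the strong grading, and the use of (\ref{equ:syz}) to embed objects into projective ones. The last step of our proof is an argument from \cite{Ric}.

The note is organized as follows. Section~2 treats modules over an arbitrary Leavitt ring. In Section~3 we prove Proposition~A and the FC property. In Section~4 we complete the proof of Theorem~B.

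Rings are unital, and the zero ring is allowed. Modules are left modules unless we say otherwise. We write $R\md$ for the category of finitely presented $R$-modules, and $R\smd$ for its factor category modulo projectives. For a graded ring $L$, we write $L\grmd$ for the category of finitely presented graded modules with degree-preserving maps. The degree shift is given by $N(p)_n=N_{p+n}$.

\section{Modules over Leavitt rings}

In this section, we compute extension of scalars to a Leavitt ring, and deduce a description of its finitely presented graded modules; see Proposition~\ref{prop:hom}.

Let $R$ be a ring, and let $M$ be an $R$-$R$-bimodule which is finitely generated projective on the left. Set $M^*=\Hom_R(M,R)$, with $(afb)(x)=f(xa)b$. Choose finitely many $x_i\in M$ and $f_i\in M^*$ such that $x=\sum_i f_i(x)x_i$ for all $x\in M$. The \emph{Leavitt ring} $L=L_R(M)$ is the quotient of the tensor ring $T_R(M^*\oplus M)$ by the relations
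\begin{equation}\label{equ:rel}
xf=f(x)\quad (x\in M,\ f\in M^*)\qquad\mbox{and}\qquad \sum\nolimits_i f_ix_i=1.
\end{equation}
It is graded by $\deg R=0$, $\deg M=-1$ and $\deg M^*=1$. It receives a graded ring homomorphism from the tensor ring $T=T_R(M)$.

On the category of all $R$-modules, consider the adjoint functors
$$\Omega=M\otimes_R-\qquad\mbox{and}\qquad H=\Hom_R(M,-).$$
We identify $M^*\otimes_R N$ with $HN$ by sending $f\otimes v$ to $(x\mapsto f(x)v)$; the inverse sends $\phi$ to $\sum_i f_i\otimes\phi(x_i)$. Thus $H$ is exact and commutes with colimits. If $N$ is graded, we set $(HN)_n=H(N_{n-1})$. By adjunction, a graded $T$-module is the same as a graded $R$-module $N$ with a morphism
$$\sigma_N\colon N\longrightarrow HN,\qquad \sigma_N(v)(x)=xv.$$

\begin{lem}\label{lem:modules}
Restriction of scalars identifies graded $L$-modules with the full subcategory of graded $T$-modules $N$ for which $\sigma_N$ is invertible.
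\end{lem}

\begin{proof}
To extend the action of $T$ to $T_R(M^*\oplus M)$ is to give a morphism $\tau\colon HN=M^*\otimes_RN\rightarrow N$ of graded $R$-modules. The two relations (\ref{equ:rel}) say precisely that $\sigma_N\tau={\rm Id}$ and $\tau\sigma_N={\rm Id}$. A morphism which commutes with the maps $\sigma$ also commutes with their inverses.
\end{proof}

\begin{lem}\label{lem:colim}
For a graded $T$-module $N$, there is a natural isomorphism of graded $R$-modules
$$L\otimes_TN\simeq\colim\,\bigl(N\xrightarrow{\ \sigma_N\ }HN\xrightarrow{H(\sigma_N)}H^2N\xrightarrow{H^2(\sigma_N)}\cdots\bigr).$$
The resulting maps $j_p\colon H^pN\rightarrow L\otimes_TN$ satisfy $j_0(v)=1\otimes v$ and $xj_{p+1}(\phi)=j_p(\phi(x))$ for $x\in M$.
\end{lem}

\begin{proof}
Let $C$ be the colimit, with canonical maps $j_p$. Applying $H$ to the sequence just deletes its first term. Hence there is an isomorphism $\sigma_C\colon C\rightarrow HC$ with $\sigma_Cj_{p+1}=H(j_p)$, and it makes $C$ a graded $L$-module.

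By Lemma~\ref{lem:modules}, a morphism from $C$ to a graded $L$-module $W$ is a family of morphisms $u_p\colon H^pN\rightarrow W$ of graded $R$-modules such that
$$u_{p+1}=\sigma_W^{-1}H(u_p)\qquad\mbox{and}\qquad u_p=u_{p+1}H^p(\sigma_N)\qquad (p\geq0).$$
The first equations determine the family from $u_0$. Given them, the second equation for $p=0$ says that $u_0$ is $T$-linear, and the others follow from it by repeatedly applying $\sigma_W^{-1}H(-)$. So $j_0\colon N\rightarrow C$ has the universal property of $N\rightarrow L\otimes_TN$.
\end{proof}

We now turn to the functor
$$F=L\otimes_R-\colon R\md\longrightarrow L\grmd.$$
By (\ref{equ:rel}), the multiplication map $L\otimes_RM\rightarrow L(-1)$ is invertible, with inverse $l\mapsto\sum_i lf_i\otimes x_i$. Iterating it, we obtain natural isomorphisms
\begin{equation}\label{equ:shift}
F(\Omega^pX)(p)\stackrel{\sim}\longrightarrow F(X),\qquad l\otimes w\otimes v\longmapsto lw\otimes v,
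\end{equation}
where $p\geq0$, $w\in M^{\otimes_R p}$ and $v\in X$. We treat them as identifications. Thus a homomorphism $g\colon\Omega^pX\rightarrow\Omega^pY$ gives a morphism $F(g)(p)\colon F(X)\rightarrow F(Y)$, and $\Omega(g)$ gives the same one.

\begin{prop}\label{prop:hom}
The following statements hold.
\begin{enumerate}
\item For $X,Y\in R\md$, the assignment $g\mapsto F(g)(p)$ induces a bijection
$$\colim_{p\geq0}\Hom_R(\Omega^pX,\Omega^pY)\stackrel{\sim}\longrightarrow\Hom_{L\grmd}(F(X),F(Y)).$$
\item Up to isomorphism, every object of $L\grmd$ has the form $F(X)(p)$ and every morphism has the form $F(g)(p)$, with $X$ and $g$ in $R\md$ and $p\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:colim} to $N=T\otimes_RY=\bigoplus_{k\geq0}\Omega^kY$, for which $\sigma_N$ is given by the unit of the adjunction. In degree zero, we get $F(Y)_0=\colim_pH^p\Omega^pY$. Since $X$ is finitely presented, we have
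$$\Hom_{L\grmd}(F(X),F(Y))=\Hom_R(X,F(Y)_0)=\colim_p\Hom_R(\Omega^pX,\Omega^pY),$$
with transition maps $g\mapsto\Omega(g)$. Let $u$ correspond to $g\colon\Omega^pX\rightarrow\Omega^pY$. The last formula in Lemma~\ref{lem:colim}, used $p$ times, gives $w\,u(1\otimes v)=j_0(g(w\otimes v))$ for $w\in M^{\otimes_R p}$ and $v\in X$. In view of (\ref{equ:shift}), this says that $u=F(g)(p)$.

(2) Call an object \emph{induced} if it is isomorphic to $F(X)(p)$ for some $X\in R\md$ and $p\in\mathbb{Z}$. By (\ref{equ:shift}), we may take $p$ as large as we like. So finite direct sums of induced objects are induced, and by (1) every morphism between induced objects is isomorphic to some $F(g)(p)$. Its cokernel is induced, because $F$ is right exact. Since each $L(n)=F(R)(n)$ is induced, so is every finitely presented graded module.
\end{proof}

The \emph{stabilization} $\mathcal{S}(R\md,\Omega)$ has as objects the pairs $(X,n)$ with $X\in R\md$ and $n\in\mathbb{Z}$. The morphisms from $(X,n)$ to $(Y,m)$ form the group
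$$\colim_{p\geq n,m}\Hom_R(\Omega^{p-n}X,\Omega^{p-m}Y),$$
and they are composed at a common stage $p$. So the proposition recovers the first equivalence of \cite[Theorem~4.4]{CW}.

\begin{cor}\label{cor:stab}
There is an equivalence $\mathcal{S}(R\md,\Omega)\simeq L\grmd$.
\end{cor}

\begin{proof}
Send $(X,n)$ to $F(X)(n)$, and a morphism $g$ at stage $p$ to $F(g)(p)$. This functor is dense by Proposition~\ref{prop:hom}(2). It is fully faithful by Proposition~\ref{prop:hom}(1), applied to $\Omega^{q-n}X$ and $\Omega^{q-m}Y$ for any $q\geq n,m$.
\end{proof}

\begin{lem}\label{lem:strong}
If $R$ is left artinian, then $L$ is strongly graded, that is, $L_nL_m=L_{n+m}$ for all $n,m\in\mathbb{Z}$.
\end{lem}

\begin{proof}
Let $U$ and $V$ be the images of $M^*$ and $M$ in $L$. By (\ref{equ:rel}), we have $1\in U^pV^p$ for all $p\geq1$, and $VU\supseteq V^2U^2\supseteq\cdots$ is a chain of ideals in the image of $R$. Choose $p$ with $V^pU^p=V^{p+1}U^{p+1}$. Then
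$$1\in U^pV^pU^pV^p=(U^pV^{p+1})(U^{p+1}V^p)\subseteq L_{-1}L_1.$$
We also have $1\in UV\subseteq L_1L_{-1}$. By induction, $1\in L_nL_{-n}$ for all $n\in\mathbb{Z}$. Hence $L_{n+m}\subseteq L_nL_{-n}L_{n+m}\subseteq L_nL_m$.
\end{proof}

For a strongly graded ring $L$, Dade's theorem \cite[Theorem~2.8]{Dade} states that $N\mapsto N_0$ is an equivalence from all graded $L$-modules to all $L_0$-modules. It restricts to an equivalence
\begin{equation}\label{equ:Dade}
L\grmd\stackrel{\sim}\longrightarrow L_0\md,
\end{equation}
under which $F$ becomes $L_0\otimes_R-$.

\section{Noncommutative differential $1$-forms and FC rings}

In this section, we prove Proposition~A and deduce that $L_0$ is an FC ring.

From now on, $\Lambda$ is a ring which is finitely generated as a left module over a semisimple subring $E$. In particular, it is left artinian and left noetherian. The bimodule $\Onc$ is defined by the exact sequence
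\begin{equation}\label{equ:forms}
0\longrightarrow\Onc\longrightarrow\Lambda\otimes_E\Lambda\longrightarrow\Lambda\longrightarrow0.
\end{equation}
The model $(\Lambda/E)\otimes_E\Lambda$ used in \cite{CW} is identified with it by $\overline{a}\otimes b\mapsto a\otimes b-1\otimes ab$. The sequence splits as a sequence of left modules, and also as a sequence of right modules. Since $E$ is semisimple, it follows that $\Onc$ is finitely generated projective on the left and projective on the right.

We use the notation of Section~2 with $R=\Lambda$ and $M=\Onc$. The functor $\Omega$ is now exact, and it preserves finitely generated projective modules. For $X\in\Lambda\md$, tensoring (\ref{equ:forms}) with $X$ gives a natural exact sequence
\begin{equation}\label{equ:syz}
0\longrightarrow\Omega X\longrightarrow\Lambda\otimes_EX\stackrel{\mu_X}\longrightarrow X\longrightarrow0,
\end{equation}
whose middle term is finitely generated projective.

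\begin{prop}\label{prop:flat-inj}
The ring $L$ is flat as a right $\Lambda$-module and injective as a left $\Lambda$-module.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:colim}, we have $L\otimes_\Lambda-\simeq\colim_pH^p(T\otimes_\Lambda-)$. This is a direct limit of exact functors, so $L$ is flat on the right.

As (\ref{equ:forms}) splits on the left, restriction gives an epimorphism of $\Lambda$-modules
$$I=\Hom_\Lambda(\Lambda\otimes_E\Lambda,T)\longrightarrow HT.$$
The coinduced module $I\simeq\Hom_E(\Lambda,T)$ is injective, because $E$ is semisimple. So is each $H^pI$, because $H$ has an exact left adjoint. Since $T$ is a projective left $\Lambda$-module, $\sigma_T\colon T\rightarrow HT$ factors through $I$. Hence $H^p(\sigma_T)$ factors through $H^pI$. Therefore $L=\colim_pH^pT$ is a direct limit of injective modules. It is injective, since $\Lambda$ is left noetherian.
\end{proof}

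An abelian category is \emph{Frobenius} if it has enough projectives and enough injectives, and these two classes agree.

\begin{prop}\label{prop:FC}
The category $L\grmd\simeq L_0\md$ is Frobenius abelian, and $L_0$ is an FC ring.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:hom}(2) throughout. Since $F$ is exact, the kernel of $F(g)(p)$ is $F({\rm Ker}\,g)(p)$, which is finitely presented. So $L\grmd$ is abelian. It has enough projectives, namely the direct summands of finite direct sums of the modules $L(n)$. Applying $F$ to a projective resolution of $X$ in $\Lambda\md$, we obtain
$$\Ext^1_{L\grmd}(F(X)(p),L(n))\simeq\Ext^1_\Lambda(X,L_{n-p})=0$$
by Proposition~\ref{prop:flat-inj}. Thus projective objects are injective. By (\ref{equ:syz}), every object $F(X)(p)\simeq F(\Omega X)(p+1)$ embeds into the projective object $F(\Lambda\otimes_EX)(p+1)$. Hence there are enough injectives, and they are all projective.

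Set $A=L_0$. By Lemma~\ref{lem:strong} and Dade's theorem, all of this carries over to $A\md$. In particular, $A$ is left coherent and $\Ext_A^1(-,A)$ vanishes on $A\md$.

The right-hand conditions follow by the usual duality argument; compare \cite{Dam}. Write $(-)^\vee=\Hom_A(-,A)$. Any finite projective presentation of a right $A$-module $N$ is dual to a map $P_0\rightarrow P_1$ of finitely generated projective left modules. Embedding the cokernel of this map into a finitely generated projective module gives an exact sequence $P_0\rightarrow P_1\rightarrow P_2$. Since $(-)^\vee$ is exact on $A\md$, the sequence
$$P_2^\vee\longrightarrow P_1^\vee\longrightarrow P_0^\vee\longrightarrow N\longrightarrow0$$
is exact. So every map between finitely generated projective right modules has a finitely generated kernel, that is, $A$ is right coherent. Dualizing again returns the exact sequence $P_0\rightarrow P_1\rightarrow P_2$, whence $\Ext^1_{A^{\rm op}}(N,A)=0$.
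\end{proof}

\section{Singularity categories and extension of scalars}

In this section, we show that $F$ induces an equivalence of singularity categories.

Let $\mathcal{A}$ be a Frobenius abelian category, and let $\mathcal{P}$ be its subcategory of projective objects. The stable category $\underline{\mathcal{A}}$ is triangulated by \cite[Chapter~I, Section~2]{Hap}. Viewing objects as stalk complexes gives a triangle equivalence
\begin{equation}\label{equ:Ric}
\underline{\mathcal{A}}\stackrel{\sim}\longrightarrow\Dsg(\mathcal{A})=\mathbf{D}^b(\mathcal{A})/\mathbf{K}^b(\mathcal{P});
\end{equation}
see \cite[Example~2.3]{KV} or \cite[Section~4.4]{Kra}, and compare \cite[Theorem~2.1]{Ric}. We denote suspension functors by $\Sigma$.

\begin{thm}\label{thm:main}
The Leavitt ring $L=L_\Lambda(\Onc)$ is strongly graded, $L_0$ is an FC ring, and $\mathcal{S}(\Lambda\md,\Omega)\simeq L_0\md$ is Frobenius abelian. Moreover, $L_0\otimes_\Lambda-$ induces a triangle equivalence
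$$\Dsg(\Lambda)\simeq L_0\smd.$$
\end{thm}

\begin{proof}
The first sentence follows from Corollary~\ref{cor:stab}, Lemma~\ref{lem:strong} and Proposition~\ref{prop:FC}. Set $\mathcal{A}=L\grmd$. The functors $F$, $\Omega$ and $(p)$ are exact and preserve projectives. Applied termwise, they induce triangle functors on singularity categories, and the natural isomorphisms (\ref{equ:shift}) persist. By (\ref{equ:Dade}) and (\ref{equ:Ric}), it suffices to show that
$$F\colon\Dsg(\Lambda)\longrightarrow\Dsg(\mathcal{A})$$
is an equivalence.

Apply (\ref{equ:syz}) termwise to a bounded complex $C$. The middle term lies in $\mathbf{K}^b(\Lambda\mbox{-}{\rm proj})$, so the connecting morphism $C\rightarrow\Sigma\Omega C$ is a natural isomorphism in $\Dsg(\Lambda)$. Thus $\Omega\simeq\Sigma^{-1}$ is an autoequivalence of $\Dsg(\Lambda)$. Moreover, $\Omega^pC$ is isomorphic to a module for all large $p$. Indeed, if $P$ is a bounded-above resolution of $C$ by finitely generated projectives, then discarding its terms of degree greater than $-p$ gives $C\simeq\Sigma^p\,{\rm Coker}(P^{-p-1}\rightarrow P^{-p})$ in $\Dsg(\Lambda)$.

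\emph{The functor is dense.} By (\ref{equ:Ric}) and Proposition~\ref{prop:hom}(2), every object of $\Dsg(\mathcal{A})$ is isomorphic to some $F(X)(p)$ with $p\geq0$. Choose $C$ with $\Omega^pC\simeq X$. Then $F(X)(p)\simeq F(C)$ by (\ref{equ:shift}).

\emph{The functor is full.} Let $u\colon F(C)\rightarrow F(D)$ be a morphism. Since $\Omega$ is an autoequivalence, (\ref{equ:shift}) shows that $u$ lies in the image of $F$ if and only if $u(-p)\colon F(\Omega^pC)\rightarrow F(\Omega^pD)$ does. So we may assume that $C$ and $D$ are modules. By (\ref{equ:Ric}), $u$ then comes from a morphism in $\mathcal{A}$. By Proposition~\ref{prop:hom}(1), some $u(-p)$ lies in the image of $F$, and hence so does $u$.

\emph{The functor annihilates no nonzero object.} Again it suffices to consider a module $X$. If $F(X)$ vanishes in $\Dsg(\mathcal{A})$, then it is projective by (\ref{equ:Ric}), and so $F(\mu_X)$ has a section. By Proposition~\ref{prop:hom}(1), this section has the form $F(g)(p)$, and after enlarging $p$ we have $\Omega^p(\mu_X)g={\rm Id}$. So $\Omega^pX$ is a direct summand of the projective module $\Omega^p(\Lambda\otimes_EX)$. Hence $X\simeq\Sigma^p\Omega^pX$ vanishes in $\Dsg(\Lambda)$.

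\emph{The functor is faithful.} Let $g\colon C\rightarrow D$ satisfy $F(g)=0$, and complete it to a triangle $C\stackrel{g}\rightarrow D\stackrel{h}\rightarrow K\rightarrow\Sigma C$. Then $F(h)$ has a retraction, which by fullness is of the form $F(r)$. The cone of $rh$ is annihilated by $F$, so $rh$ is invertible. Since $hg=0$, we conclude that $g=0$.
\end{proof}

\begin{rem}
In particular, a module $X\in\Lambda\md$ has finite projective dimension if and only if $L_0\otimes_\Lambda X$ is projective. This is a version for individual modules of \cite[Corollary~5.9]{CW}, according to which $L_0$ is von Neumann regular exactly when $\Lambda$ has finite global dimension.
\end{rem}

\end{document}
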